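\documentclass[reprint,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Sharp validity thresholds for the extended Wigner function equations of particles with internal degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error bounds are proved for the truncated equations of motion of the matrix-valued Wigner function in inhomogeneous, non-commuting fields. With momentum diffusion $D$ and potential curvature $K_2$, the relative $L^2$ error of the first-order (quantum-classical Liouville) equation is at most $\hbar K_2/8D$, for every initial state and for all time. For Gaussian beams in analytic fields of bounded gradient, the equation of order $n$ is accurate down to $D\sim\hbar^{(4n+1)/(2n+3)}$, and without diffusion up to times $t\sim\hbar^{1/(2n+3)}$. A Stern-Gerlach arrangement shows that both exponents are optimal for every $n$.
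\end{abstract}
\maketitle

The Wigner function turns quantum dynamics into a transport problem in phase space~\cite{wigner}. For a particle with spin or other internal states it becomes a matrix~\cite{arnold}. Utz, Levitt, Cooper and Ulbricht~\cite{utz} expanded the equation of motion of this extended Wigner function (EWF) in derivatives of the potential, and used the first-order truncation to simulate molecular beam experiments. They argued that the term of order $n$ scales as $(l_c/L)^n/n!$, where $l_c$ is the initial coherence length and $L$ the length scale of the field. No error bound was given.

The first-order equation is also known as the quantum-classical Liouville equation~\cite{qcle}, and is a standard starting point for nonadiabatic molecular dynamics. It can misrepresent internal coherences~\cite{green} and produce negative probabilities~\cite{gu}. The rigorous semiclassical theory of matrix Hamiltonians mostly concerns other reduced models, and assumes a spectral gap or a crossing of a specified type~\cite{teufel}. A double scaling limit with strong decoherence leads to a different, completely positive equation~\cite{layton}. More is known for particles {\em without} internal states. Following Zurek and Paz~\cite{zurek}, Hern\'andez, Ranard and Riedel proved that diffusion of strength $D\gg\hbar^{4/3}$ justifies classical transport~\cite{hrr}, and that this exponent is optimal~\cite{hrr2}. Related Hilbert-Schmidt and trace norm estimates are due to Galkowski and Zworski~\cite{gz}, Li~\cite{li} and, for diffusion in momentum alone, Smith~\cite{smith}. These estimates assume a scalar Hamiltonian and grow linearly in time.

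The Stern-Gerlach experiment shows why internal states change the problem. A spin-dependent force pulls the two components of each wave packet apart, so that the spin coherence soon extends over distances much larger than $l_c$. For how long can the truncated equations then be trusted, and how much decoherence keeps them accurate?

This article answers both questions at every order of truncation, with upper bounds and examples whose exponents match. The potential may depend on time, need not commute with itself at different points, and may have level crossings of any kind. No constant depends on the number of internal states. We are not aware of earlier bounds of this kind. The method also removes the growth in time from the scalar Hilbert-Schmidt estimate.

Consider a particle in $d$ dimensions with $N$ internal states and Hamiltonian $\hat H=\hat p^2/2m+U(x,t)$. The Hermitian matrix $U$ is piecewise continuous in $t$. We write
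\begin{equation}
K_j=\sup_{x,t,|\ue|=1}\|(\ue\cdot\nabla)^jU(x,t)\|_{\rm op},
\end{equation}
and assume $K_2<\infty$ throughout. Position decoherence is included in the usual form~\cite{joos},
\begin{equation}\label{master}
\dot\rho=\frac{1}{i\hbar}[\hat H,\rho]-\Lambda\sum_j[\hat x_j,[\hat x_j,\rho]],\qquad \Lambda=\frac{D}{\hbar^2}.
\end{equation}
The isolated particle of Ref.~\cite{utz} is the case $D=0$. The EWF is
\begin{equation}
W(x,p)=\frac1{h^d}\int e^{-ip\cdot s/\hbar}f(x,s)\,ds,
\end{equation}
where $f_{\eta\xi}(x,s)=\langle x+\frac s2,\eta|\rho|x-\frac s2,\xi\rangle$. In multi-index notation, the equation of order $n\ge1$ reads
\begin{multline}\label{trunc}
\dot W=-\frac pm\cdot\nabla_xW+D\nabla_p^2W+\frac1{i\hbar}\sum_{|\nu|\le n}\frac{(i\hbar/2)^{|\nu|}}{\nu!}\\
\times\left[\partial_x^\nu U\,\partial_p^\nu W-(-1)^{|\nu|}\partial_p^\nu W\,\partial_x^\nu U\right].
\end{multline}
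Let $W^{(n)}$ be a solution with the same initial value $W_0$ as the exact EWF, and let $\rho^{(n)}$ be the corresponding operator. The construction of $W^{(n)}$ and all proofs are given in the supplementary information.

With $\|W\|^2=\int\tr W^\dagger W\,dx\,dp$, we measure the error by
\begin{equation}
\varepsilon_n(t)=\|W(t)-W^{(n)}(t)\|\,/\,\|W_0\|.
\end{equation}
The expectation value of an observable with Weyl symbol $A(x,p)$ is then wrong by at most $\varepsilon_n\|A\|\|W_0\|$. For a beam of given widths in position and momentum, and a detector of finite phase space acceptance, the factor $\|A\|\|W_0\|$ does not involve $\hbar$.

\begin{theorem}\label{t1}
Let $D>0$.

(a) For every initial state and all $t\ge0$,
\begin{equation}\label{main}
\varepsilon_1(t)\le\frac{\hbar K_2}{8D}\left(1-\frac{\tr\rho(t)^2}{\tr\rho(0)^2}\right)^{1/2}\le\frac{\hbar K_2}{8D}.
\end{equation}

(b) If $U$ is scalar and $\omega=\sqrt{K_2/m}>0$, then for all $t\ge0$,
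\begin{equation}\label{scalar}
\varepsilon_1(t)\le\frac{\hbar K_3}{24D}\left(\ell_0^2+\frac{\hbar^2\omega}{D}\right)^{1/2},
\end{equation}
where $\ell_0^2=\hbar^2(\|\nabla_pW_0\|^2+\|\nabla_xW_0\|^2/m^2\omega^2)/\|W_0\|^2$.
\end{theorem}

The error does not accumulate because the neglected term and the decoherence are both quadratic in the separation $s$. Error is produced only while purity is lost, and the total loss of purity is bounded. Part (b) has the known scaling $\hbar^2D^{-3/2}$. For the master equation \eqref{master}, it gives the Hilbert-Schmidt estimate of Ref.~\cite{smith} without the factor $t$, and it uses only three derivatives of the potential.

Higher orders require control of the distances over which coherence develops. Suppose that $U$ is holomorphic for $|{\rm Im}\,x|<L$, and that $\|\ue\cdot\nabla U\|_{\rm op}\le F$ there for all real unit vectors $\ue$. Choose a time $\tau$ and a length $\ell$ with
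\begin{equation}\label{ell}
\ell\ge F\tau^2/m,\qquad \ell\ge\hbar\tau/mL .
\end{equation}
With $k=-i\hbar\nabla_x$, put
\begin{equation}
\lambda=\sqrt d\,\ell,\qquad M=\big\|e^{(|s|+\tau|k|/m)/\ell}f_0\big\|\,/\,\|f_0\| .
\end{equation}
For a Gaussian beam, $M$ is of order one if the coherence length stays below $\ell$ during a free flight of duration $\tau$.

\begin{theorem}\label{t2}
(a) For $D\ge0$ and $t\le\tau$,
\begin{equation}\label{short}
\varepsilon_n(t)\le 8M\,\frac{K_{n+1}\,t}{\hbar}\left(\frac\lambda2\right)^{n+1}.
\end{equation}

(b) If also $\Lambda\ell^2\tau\ge1$, then for all $t>0$,
\begin{equation}\label{long}
\varepsilon_n(t)\le\frac{\hbar K_{n+1}}{2^n(n+1)!\,D}\,(J\lambda)^{n-1},
\end{equation}
where $J$ is any integer with $J\ge n$ and $J\ge\ln(320M^2\Lambda\lambda^2t)$.
\end{theorem}

To read off the exponents, fix $m$, $F$, $L$ and a Gaussian $W_0$, and let $\hbar\to0$. Then $l_c=O(\hbar)$, and $M\to1$ if $\hbar/\ell\to0$ with $\tau$ bounded. Cauchy's estimate gives $K_{n+1}\le n!F/L^n$. Taking $\ell=F\tau^2/m$ in \eqref{short} shows that the equation of order $n$ is accurate for
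\begin{equation}\label{time}
t\ll\hbar^{1/(2n+3)} .
\end{equation}
In \eqref{long} we take
\begin{equation}\label{star}
\tau_*=\left(\frac{m^2\hbar^2}{F^2D}\right)^{1/5},\qquad
\ell_*=\left(\frac{F\hbar^4}{mD^2}\right)^{1/5}.
\end{equation}
A decoherence time proportional to $D^{-1/5}$ was found for a linear field by Gomis and P\'erez~\cite{gomis}. For $D=\hbar^\alpha$ with $0\le\alpha<2$, we obtain
\begin{gather}
\varepsilon_n(t)\le C_n\,\hbar^{(2n+3)(\alpha_n-\alpha)/5}\,[\ln(2+t/\hbar)]^{n-1},\nonumber\\
\alpha_n=\frac{4n+1}{2n+3}=1,\ \frac97,\ \frac{13}9,\ \dots\label{alpha}
\end{gather}
If $\alpha<\alpha_n$, the error vanishes up to times $\exp(\hbar^{-c})$ with some $c>0$.

The expansion parameter is thus $\ell_*/L$ rather than $l_c/L$. Choosing $n=J=\lfloor L/\lambda\rfloor\ge1$ in \eqref{long} gives the exponentially small error $2^{-n}\hbar F/DL$ for $t\le e^n/(320M^2\Lambda\lambda^2)$.

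We now show with Stern-Gerlach arrangements that the exponents in \eqref{time} and \eqref{alpha} cannot be improved. Take $d=m=1$, and a spin-$1/2$ beam polarised perpendicular to the field,
\begin{equation}\label{beam}
W_0=\frac w2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad w=\frac1\pi e^{-x^2-p^2}.
\end{equation}
This is a quantum state for $\hbar\le1$, and its coherence length tends to zero with $\hbar$.

\begin{theorem}\label{t3}
(a) Let $U={\rm diag}(\sin x,0)$ and $\tau=\hbar^{1/(2n+3)}$. For each $n\ge1$ there is a constant $b_n>0$ such that, for any fixed $c$ and $0\le D\le c\hbar^{\alpha_n}$,
\begin{equation}
\liminf_{\hbar\to0}\varepsilon_n(\tau)\ge b_ne^{-c/2}.
\end{equation}

(b) Let $\gamma\in C_c^\infty(0,1)$ be real, with $\int u^j\gamma\,du=0$ for $j=0,1,2$ and $I=\int\gamma\,\gamma'^2du\ne0$. Let $\tau=\hbar^{1/5}$, $U=\frac12\gamma''(t/\tau)\sin x\,\sigma_z$ and $D=o(\hbar)$. Then, in $L^2$ as $\hbar\to0$,
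\begin{equation}\label{echo}
W^{(1)}_{12}(\tau)\to\frac w2,\qquad
W_{12}(\tau)\to\frac w2\,e^{-\frac i4I\sin x\cos^2x}.
\end{equation}
\end{theorem}

In (a), a single static field and a single beam attain the thresholds at all orders. Part (b) is a closed interferometer of the Humpty-Dumpty type~\cite{scully}, in which alternating gradients separate and recombine the spin components. The first-order equation predicts that the polarisation returns unchanged. In fact it is rotated by a finite angle that varies smoothly across the beam. The condition $l_c\ll L$ on the initial state is therefore insufficient, even for smooth observables. Since $\alpha_1<4/3$, internal states also raise the amount of decoherence that is needed.

As a second application, consider Rabi's resonance method, where a uniform static field and a radio frequency field act together with the gradients. Adding an arbitrary $x$-independent matrix function of time to $U$ changes none of the constants above. The bounds therefore hold for any Larmor frequency, detuning and pulse sequence. In the linear fields of Ref.~\cite{utz} one has $K_2=0$, and the first-order equation is exact.

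For a curved field, take a moment of one Bohr magneton and a gradient of $10^3$~T/m that varies over 1~mm, so that $K_2\approx9\times10^{-18}$~J/m$^2$. Equation \eqref{main} guarantees $\varepsilon_1\le1\%$ for $D\ge1.3\times10^{-50}$~kg$^2$m$^2$s$^{-3}$. During the $64~\mu$s flight of the silver beam in Ref.~\cite{utz}, this diffusion gives a momentum spread $\sqrt{2Dt}$ of about one percent of the spread left by the collimator.

For a nearly pure initial state, $\|W(t)\|$ may quickly become much smaller than $\|W_0\|$. The trace norm $\|\cdot\|_1$, which controls all measurements, is then more informative. Suppose that $\partial_jU=\int e^{iq\cdot x}d\mu_{j,t}(q)$ with matrix-valued measures for which
\begin{equation}
\bar F=\sup_t\sum_j\!\int\!\|d\mu_{j,t}\|_{\rm op},\quad
\bar K=\sup_t\sum_{i,j}\!\int\!|q_i|\,\|d\mu_{j,t}\|_{\rm op}
\end{equation}
are finite and nonzero. This covers sums of linear fields, standing waves and smooth localised fields.

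\begin{theorem}\label{t4}
Let $D>0$, choose $\tau$ with $\Lambda\bar F^2\tau^5\le m^2$ and $\hbar\Lambda\bar K\tau^4\le m^2$, and set
\begin{equation}
\eta=\frac{\hbar\bar K}{D}\left[\frac t\tau+4\ln\!\left(1+\frac{4\bar F\sqrt{\Lambda\tau}}{\bar K}\right)\right].
\end{equation}
If $\eta<1$, then $\|\rho(t)-\rho^{(1)}(t)\|_1\le\eta/(1-\eta)$ for every initial state.
\end{theorem}

The same number bounds the total negative probability in any measurement, including the negative marginals of Ref.~\cite{gu} once diffusion is added. With $\tau\sim\tau_*$, the term that grows in time is of order $t\hbar^{3/5}D^{-4/5}$. At fixed $t$, the error thus vanishes for all states when $D=\hbar^\alpha$ with $0\le\alpha<3/4$.

In summary, the scaling argument for truncating the EWF equation has been replaced by explicit bounds for general matrix potentials. The first-order equation holds uniformly in time when $D\gg\hbar K_2$, and the optimal exponents in time and in diffusion strength have been determined at every order. Some questions remain open. The optimal exponent in trace norm for arbitrary states lies between $3/4$ and $1$, by Theorems~\ref{t3}(b) and \ref{t4}, but we have not determined it. We do not know whether the logarithm in \eqref{alpha} is needed for $n\ge2$. Friction and hard apertures have not been treated.

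\begin{widetext}
\section*{Supplementary information}
We first derive an energy estimate for the error, which gives Theorem~\ref{t1}. We then bound the growth of the coherence length (Theorem~\ref{t2}), analyse the Stern-Gerlach examples (Theorem~\ref{t3}), and prove the trace norm bound (Theorem~\ref{t4}).

\section{Propagation Equation for the Error}
We use the inner product $\langle f,g\rangle=\int\tr f^\dagger g\,dx\,ds$, for which $\|f\|^2=\tr\rho^2=h^d\|W\|^2$. With $k=-i\hbar\nabla_x$ and $p=-i\hbar\nabla_s$, Eq.~\eqref{master} becomes
\begin{equation}
\dot f=\cL f,\qquad \cL=-\frac i\hbar\left(\frac{k\cdot p}{m}+\cU\right)-\Lambda|s|^2,\qquad
\cU f=U(x+\tfrac s2)f-fU(x-\tfrac s2).
\end{equation}
This is a Schr\"odinger equation with the absorbing potential $\Lambda|s|^2$. Its propagator $\Phi(t,t')$ is the average of the unitary evolutions of $\rho$ under an added uniform force $\sqrt{2D}\,\dot B$, where $B$ is a standard Brownian motion. It is thus a contraction both in $\|\cdot\|$ and in trace norm. A solution of $\dot g=\cL g+r$ with $\int\|r\|dt<\infty$ obeys the energy identity
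\begin{equation}\label{energy}
\frac d{dt}\|g\|^2=-2\Lambda\|sg\|^2+2\re\langle g,r\rangle .
\end{equation}
As usual, this is computed for regular data and extends in integrated form by density. In particular,
\begin{equation}\label{purity}
2\Lambda\int_0^t\|sf\|^2dt'=\|f_0\|^2-\|f(t)\|^2 .
\end{equation}
We also use the rule $(\partial_t-\cL)(Af)=(\dot A+[A,\cL])f$, with
\begin{equation}\label{comm}
[\chi(x),\cL]=\frac{\nabla\chi\cdot p}{m},\qquad [s,\cL]=\frac km,\qquad
[k,\cL]=-\nabla_x\cU,\qquad [p,\cL]=-\nabla_s\cU+2i\hbar\Lambda s .
\end{equation}
Since $K_2<\infty$, these relations and Gronwall's inequality keep $\|xf\|+\|sf\|+\|kf\|+\|pf\|$ finite if it is finite initially.

Equation \eqref{trunc} results from replacing $\cU$ by its Taylor polynomial of degree $n$ in $s$. The remainder $\cR_n(x,s)$ acts by left and right multiplication with Hermitian matrices. It is therefore Hermitian on the space of matrices, and by Taylor's theorem its norm on that space satisfies
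\begin{equation}\label{rem}
|\cR_n(x,s)|\le c_n|s|^{n+1},\qquad c_n=\frac{K_{n+1}}{2^n(n+1)!}.
\end{equation}
The truncated generator is $\cL+i\cR_n/\hbar$. To construct solutions, replace $\cR_n$ by the bounded Hermitian operator $\cR_n^\delta=e^{-\delta|s|^2}\cR_n$. The resulting equation has a unique solution $f^\delta$, and its propagator is a contraction by \eqref{energy}. By weak compactness and the Arzel\`a-Ascoli theorem, $f^\delta(t)$ converges weakly for all $t$ along a sequence $\delta\to0$. The limit solves the truncated equation in the sense of distributions.

By $f^{(n)}$, and its transform $W^{(n)}$, we mean any such limit. All our results hold for every limit, so uniqueness is not needed. Upper bounds on norms pass to the limit by weak lower semicontinuity.

The error $\Delta=f-f^\delta$ vanishes initially and satisfies $\dot\Delta=(\cL+i\cR^\delta_n/\hbar)\Delta-i\cR^\delta_nf/\hbar$. Duhamel's formula gives
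\begin{equation}\label{duh}
\|\Delta(t)\|\le\frac{c_n}\hbar\int_0^t\big\||s|^{n+1}f\big\|\,dt' .
\end{equation}
For $D>0$ we can instead move one power of $|s|$ onto $\Delta$. The term $i\cR_n^\delta\Delta/\hbar$ does not contribute to \eqref{energy}, so
\begin{equation}\label{key}
\frac d{dt}\|\Delta\|^2\le-2\Lambda\|s\Delta\|^2+\frac{2c_n}\hbar\|s\Delta\|\,\big\||s|^nf\big\|
\le\frac{c_n^2}{2\Lambda\hbar^2}\big\||s|^nf\big\|^2 .
\end{equation}

{\it Proof of Theorem~\ref{t1}(a).} Set $n=1$ in \eqref{key}, integrate, and insert \eqref{purity}. This gives
\[
\|\Delta(t)\|^2\le\left(\frac{c_1}{2\Lambda\hbar}\right)^2\left(\|f_0\|^2-\|f(t)\|^2\right).
\]
Since $c_1=K_2/4$ and $\Lambda\hbar=D/\hbar$, this is \eqref{main}. \hfill$\square$

{\it Proof of Theorem~\ref{t1}(b).} For scalar $U$, the function $\cU$ is odd in $s$, so $\cR_1=\cR_2$ and \eqref{key} applies with $n=2$. Put $\kappa=k/m\omega$. By \eqref{comm}, $[s,\cL]=\omega\kappa$ and $[\kappa,\cL]=\omega\zeta$, where $\zeta=-\nabla_x\cU/K_2$ satisfies $|\zeta|\le|s|$. We use a functional with a cross term, as in the theory of hypocoercivity~\cite{villani}:
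\[
Q=\tfrac34\|sf\|^2+\|(\kappa-\tfrac s2)f\|^2=\|sf\|^2-\re\langle sf,\kappa f\rangle+\|\kappa f\|^2 .
\]
Apply \eqref{energy} to the components of $sf$ and $(\kappa-s/2)f$, and discard the dissipation of the latter. Then
\begin{align*}
\dot Q+\tfrac32\Lambda\big\||s|^2f\big\|^2
&\le\omega\re\left[2\langle sf,\kappa f\rangle-\|\kappa f\|^2+\langle(2\kappa-s)f,\zeta f\rangle\right]\\
&\le\omega\left[4\|sf\|\|\kappa f\|-\|\kappa f\|^2+\|sf\|^2\right]\le5\omega\|sf\|^2 .
\end{align*}
We have $Q\ge0$ and $Q(0)\le\frac32\ell_0^2\|f_0\|^2$. With \eqref{purity} this yields
\[
\int_0^\infty\big\||s|^2f\big\|^2dt\le\frac1\Lambda\left(\ell_0^2+\frac{5\omega}{3\Lambda}\right)\|f_0\|^2,
\]
first for regular $f_0$, and then by density whenever $\ell_0<\infty$. Inserting this in \eqref{key} with $c_2=K_3/24$ gives \eqref{scalar}. \hfill$\square$

\section{Growth of the Coherence Length}
Fix a unit vector $\ue$ and a real function $b(t)$, and put $a=-m\dot b$. For real $\theta$ define
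\[
g_\theta=e^{i\theta\,\ue\cdot(as+bk)}f .
\]
Conjugation by this exponential replaces $x$ by $x+\hbar\theta b\ue$ and $p$ by $p-\hbar\theta a\ue$. The kinetic term gains $i\theta a\,\ue\cdot k/m$, which cancels the term $i\theta\dot b\,\ue\cdot k$ from the time derivative. Hence
\begin{equation}\label{conj}
\dot g_\theta=(\cL+P_\theta)g_\theta,\qquad
P_\theta=i\theta\dot a\,\ue\cdot s-\frac i\hbar\left[\cU(x+\hbar\theta b\ue,s)-\cU(x,s)\right].
\end{equation}
Only differences of $U$ enter $P_\theta$, which is why level splittings play no role.

On an interval $[t_0,t_0+u]$ we shall use
\begin{equation}\label{cubic}
b=\frac um\,v^2(1-v),\quad v=\frac{t-t_0}{u};\qquad
\int\dot a^2dt=\frac4u,\quad\int b\,dt=\frac{u^2}{12m},\quad\int b^2dt=\frac{u^3}{105m^2}.
\end{equation}
With this choice $g_\theta=f$ at the start of the interval, and $g_\theta=e^{i\theta\ue\cdot s}f$ at its end.

\begin{lemma}\label{l1}
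Under \eqref{ell}, for all integers $j\ge1$ and $t\le\tau$,
\begin{equation}\label{mom}
\big\||s|^jf(t)\big\|\le4M\,j!\,\lambda^j\|f_0\| .
\end{equation}
If $\Lambda\ell^2\tau\ge1$, this holds for all $t\ge0$.
\end{lemma}

{\it Proof.} We continue in $\theta$ to the disc $|\theta|<1/\ell$, in the manner of Combes and Thomas~\cite{ct}. If $|b|\le\tau/m$, then $\hbar|\theta b|<L$ by \eqref{ell}. Thus $P_\theta$ is holomorphic in the disc, with $|P_\theta|\le|\theta\dot a||s|+2F|\theta b|$.

Multiply $P_\theta$ by the indicator function of $|s|<R$. It is then bounded, and the solution $g_\theta^R$ of \eqref{conj} is holomorphic in $\theta$. Since $|\theta\dot a||s|-\Lambda|s|^2\le|\theta\dot a|^2/4\Lambda$, Eq.~\eqref{energy} shows that its norm grows at most by the factor
\begin{equation}\label{growth}
\exp\int\left(\frac{|\theta\dot a|^2}{4\Lambda}+2F|\theta b|\right)dt' ,
\end{equation}
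where the first term is absent if $\dot a=0$. There are two cases.

If $t\le\tau$, take $b(t')=(t-t')/m$ on $[0,t]$, so that $a=1$. The initial value $e^{i\theta\ue\cdot(s+tk/m)}f_0$ is holomorphic in the disc and has norm at most $M\|f_0\|$. The factor \eqref{growth} is at most $\exp(F\tau^2/m\ell)\le e$.

If $t>\tau$ and $\Lambda\ell^2\tau\ge1$, take \eqref{cubic} on $[t-\tau,t]$. The initial value $f(t-\tau)$ has norm at most $\|f_0\|$. The factor \eqref{growth} is at most $\exp[1/(\Lambda\ell^2\tau)+F\tau^2/(6m\ell)]\le e^{7/6}$.

In both cases $\|g^R_\theta(t)\|\le4M\|f_0\|$, because $M\ge1$. For real $\theta$, the operator $P_\theta$ is anti-Hermitian, and $g_\theta^R(t)\to e^{i\theta\ue\cdot s}f(t)$ as $R\to\infty$ by Duhamel's formula and dominated convergence. Here \eqref{purity} supplies the majorant when $\dot a\ne0$. By Vitali's theorem, $e^{i\theta\ue\cdot s}f(t)$ extends holomorphically to the disc with the same bound. Cauchy's estimate gives $\|(\ue\cdot s)^jf(t)\|\le4Mj!\,\ell^j\|f_0\|$. The inequality $|s|^{2j}\le d^{j-1}\sum_is_i^{2j}$ now gives \eqref{mom}. \hfill$\square$

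{\it Proof of Theorem~\ref{t2}.} Part (a) follows from \eqref{duh} and \eqref{mom} with $j=n+1$. For (b), put $r=J\lambda$ and use $|s|^{2n}\le r^{2n-2}|s|^2+r^{2n-2J}|s|^{2J}$. By \eqref{purity} and \eqref{mom},
\[
\int_0^t\big\||s|^nf\big\|^2dt'\le r^{2n-2}\left[\frac1{2\Lambda}+16M^2\lambda^2t\,J^2\left(\frac{J!}{J^J}\right)^2\right]\|f_0\|^2 .
\]
From $J!\le e\sqrt J(J/e)^J$ and $J^3e^{-J}\le27e^{-3}$, we get $J^2(J!/J^J)^2\le10e^{-J}$. By the choice of $J$, the bracket is at most $1/\Lambda$. Integrating \eqref{key} gives $\|\Delta(t)\|\le c_nr^{n-1}\|f_0\|/\Lambda\hbar$, which is \eqref{long}. \hfill$\square$

\section{Spin Coherence in the Stern-Gerlach Experiments}
Both parts of Theorem~\ref{t3} have $U={\rm diag}(g_1,g_2)\sin x$, where $g_1,g_2$ are fixed smooth functions of $t/\tau$ with $g_1-g_2=\gamma''$ and $\gamma(0)=\gamma'(0)=0$. In (a), $g_1=1$, $g_2=0$ and $\gamma(u)=u^2/2$. In (b), $n=1$ and $g_1=-g_2=\gamma''/2$. In both cases
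\[
\hbar=\tau^{2n+3},\qquad \Lambda\tau^5=D\hbar^{-\alpha_n}\le c .
\]
The matrix elements evolve independently. In this section $f$ denotes the element $f_{12}$, normalised so that $\|f_0\|=1$. Thus $f_0\propto e^{-x^2-s^2/4\hbar^2}$ and $\cU=g_1\sin(x+\frac s2)-g_2\sin(x-\frac s2)$. All estimates are uniform for $0\le t\le\tau$ as $\hbar\to0$.

We first locate the coherence. Lemma~\ref{l1}, with $L=1$ and $\ell=F\tau^2$, gives
\begin{equation}\label{sj}
\|s^jf\|=O(\tau^{2j}).
\end{equation}
Let $\bar s=-\tau^2\gamma(t/\tau)\cos x$ and $\bar k=\partial_t\bar s$. By \eqref{comm},
\begin{align*}
(\partial_t-\cL)\,pf&=(-\partial_s\cU+2i\hbar\Lambda s)f,\\
(\partial_t-\cL)(k-\bar k)f&=\big(\gamma''\cos x-\partial_x\cU-(\partial_x\bar k)p\big)f,\\
(\partial_t-\cL)(s-\bar s)f&=\big(k-\bar k-(\partial_x\bar s)p\big)f .
\end{align*}
Initially $\|pf\|=O(1)$, while $\|kf\|$ and $\|sf\|$ are $O(\hbar)$. Moreover $\partial_s\cU=O(1)$, $\hbar\Lambda\le c$ and $\gamma''\cos x-\partial_x\cU=O(|s|)$. Duhamel's formula, applied to the three equations in turn, gives
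\begin{equation}\label{loc}
\|pf\|=O(1),\qquad\|(k-\bar k)f\|=O(\tau^2),\qquad\|(s-\bar s)f\|=O(\tau^3).
\end{equation}

Next we show that the remainder acts as a phase. We have
\[
\cR_n=\beta s^{n+1}+O(|s|^{n+2}),\qquad
\beta=\frac{g_1+(-1)^ng_2}{2^{n+1}(n+1)!}\,\partial_x^{n+1}\sin x .
\]
Define $\phi(x,t)=\hbar^{-1}\int_0^t\beta\,\bar s^{\,n+1}dt'$. Then $\partial_x\phi=O(1)$, and $\phi(x,\tau)$ does not depend on $\hbar$. By \eqref{comm},
\begin{equation}\label{resid}
(\partial_t-\cL-i\cR_n^\delta/\hbar)(e^{i\phi}f)=ie^{i\phi}\left[(\partial_x\phi)p+(\beta\bar s^{\,n+1}-\cR_n^\delta)/\hbar\right]f .
\end{equation}
As $\delta\to0$, $\cR_n^\delta f\to\cR_nf$ by dominated convergence. Pointwise,
\[
|\beta\bar s^{\,n+1}-\cR_n|\le C|s|^{n+2}+C|s-\bar s|(|s|+\tau^2)^n .
\]
The Cauchy-Schwarz inequality, with \eqref{sj} and \eqref{loc}, gives
\[
\big\||s-\bar s|(|s|+\tau^2)^nf\big\|^2\le C\|(s-\bar s)f\|\,\big\|(|s|+\tau^2)^{2n+1}f\big\|=O(\tau^{4n+5}).
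\]
In the limit $\delta\to0$, the norm of \eqref{resid} therefore has time integral $O(\tau)+O(\tau^{2n+7/2}/\hbar)=O(\tau^{1/2})$. The regularised propagator is a contraction, so
\begin{equation}\label{phase}
\|f^{(n)}(\tau)-e^{i\phi(x,\tau)}f(\tau)\|=O(\tau^{1/2}).
\end{equation}

{\it Proof of Theorem~\ref{t3}(a).} Here
\[
\phi(x,\tau)=\frac{(-\cos x)^{n+1}\,\partial_x^{n+1}\sin x}{4^{n+1}(n+1)!\,(2n+3)} .
\]
Put $\chi(x)=e^{i\phi(x,\tau)}-1$. By \eqref{phase}, $\|f^{(n)}(\tau)-f(\tau)\|=\|\chi f(\tau)\|+o(1)$. Since $|\bar s|\le\tau^2/2$, Eq.~\eqref{loc} gives $\|s\chi f\|^2\le\frac12\tau^4\|\chi f\|^2+O(\tau^6)$. Hence, by \eqref{energy},
\[
\frac d{dt}\|\chi f\|^2=-2\Lambda\|s\chi f\|^2+2\re\langle\chi f,\chi'pf\rangle\ge-\Lambda\tau^4\|\chi f\|^2-O(1).
\]
It follows that $\|\chi f(\tau)\|^2\ge e^{-c}\|\chi f_0\|^2-O(\tau)$. The number $\|\chi f_0\|^2=\sqrt{2/\pi}\int|\chi|^2e^{-2x^2}dx$ is positive and independent of $\hbar$. The full initial matrix has twice the norm of this element, so we may take $b_n=\|\chi f_0\|/2$. \hfill$\square$

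{\it Proof of Theorem~\ref{t3}(b).} Now $\beta=-\frac18\gamma''\sin x$ and $\int\gamma''\gamma^2du=-2I$, so $\phi(x,\tau)=\frac14I\sin x\cos^2x$. By Duhamel's formula and \eqref{sj}, setting $D=0$ changes $f(\tau)$ by $O(\Lambda\tau^5)=o(1)$. By \eqref{phase}, the same is true of $f^{(1)}(\tau)$. We may therefore take $D=0$.

The first-order equation is then $(\partial_t+p\partial_x)W_{12}=-(i/\hbar)\gamma''(t/\tau)\sin x\;W_{12}$, with the unique solution
\[
W^{(1)}_{12}(x+p\tau,p,\tau)=\frac{w(x,p)}2\exp\left[-\frac{i\tau}\hbar\int_0^1\gamma''(u)\sin(x+p\tau u)\,du\right].
\]
The moments of $\gamma''$ of orders $0$ to $4$ vanish, so the exponent is $O(\tau^6|p|^5/\hbar)=O(\tau|p|^5)$. This proves the first limit in \eqref{echo}. The second follows from \eqref{phase}. \hfill$\square$

Profiles $\gamma$ with the required properties exist. A nonnegative bump of unit height and small width $\varrho$ near $u=1/4$ has $I$ proportional to $1/\varrho$ and moments $O(\varrho)$. The three moments can be cancelled by adding fixed functions supported in $(1/2,1)$ with coefficients $O(\varrho)$. This changes $I$ only by $O(\varrho^3)$.

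\section{Error in the Trace Norm}
We identify operators with their kernels, so that multiplication by $s_j$ means $[\hat x_j,\cdot\,]$. The following lemma is a quantum analogue of the Bismut formula for kinetic diffusions~\cite{guillin}.

\begin{lemma}\label{l2}
Under the hypotheses of Theorem~\ref{t4}, let $0<u\le\tau$, $r=(\Lambda u)^{-1/2}$ and $X'=\Phi(t_0+u,t_0)X$, with $X$ of trace class. Then for every unit vector $\ue$,
\[
\|(\ue\cdot s)X'\|_1\le2r\|X\|_1,\qquad\|(\ue\cdot s)^2X'\|_1\le4r^2\|X\|_1 .
\]
\end{lemma}

{\it Proof.} Use \eqref{conj} and \eqref{cubic} with real $\theta$, for which analyticity is not needed. Equation \eqref{conj} is the master equation with potential $U(x+\hbar\theta b\ue)$ and an additional uniform force $\hbar\theta\dot a\ue$. In the Brownian representation, this force shifts $B$ by $\theta a\ue/\sqrt{2\Lambda}$. The Cameron-Martin formula gives
\begin{equation}\label{cm}
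e^{i\theta\ue\cdot s}X'=\mathbb E\left[e^{\theta Y-\theta^2\sigma^2/2}\,\cG_\theta X\right],\qquad
Y=\frac1{\sqrt{2\Lambda}}\int\dot a\,\ue\cdot dB .
\end{equation}
Here $Y$ is Gaussian with variance $\sigma^2=2r^2$, and $\cG_\theta$ is conjugation by the unitary propagator for the shifted potential and the force $\sqrt{2D}\,\dot B$.

The shift of the potential is a bounded perturbation, twice differentiable in $\theta$. Duhamel's formula bounds the derivatives of $\cG_\theta$, as maps on the trace class, by
\[
\|\partial_\theta\cG_\theta\|\le2\bar F\!\int\! b\,dt=\frac{\bar Fu^2}{6m}\le\frac r6,\qquad
\|\partial_\theta^2\cG_\theta\|\le\frac{r^2}{36}+2\hbar\bar K\!\int\! b^2dt\le\left(\frac1{36}+\frac2{105}\right)r^2,
\]
where both conditions on $\tau$ were used. Differentiate \eqref{cm} once and twice at $\theta=0$, and use $\mathbb E|Y|\le\sigma$ and $\mathbb E|Y^2-\sigma^2|\le\sqrt2\sigma^2$. The resulting constants are $\sqrt2+\frac16<2$ and $2\sqrt2+\frac{\sqrt2}3+\frac1{36}+\frac2{105}<4$. \hfill$\square$

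{\it Proof of Theorem~\ref{t4}.} The Taylor remainders $U(x\pm\frac s2)-U(x)\mp\frac s2\cdot\nabla U(x)$ can be written in either of the forms
\[
\pm\frac12\sum_js_j\int_0^1\left[\partial_jU(x\pm\tfrac{vs}2)-\partial_jU(x)\right]dv
=\frac14\sum_{i,j}s_is_j\int_0^1(1-v)\,\partial_i\partial_jU(x\pm\tfrac{vs}2)\,dv .
\]
Multiplying the kernel of $X$ by $e^{iq\cdot(x\pm vs/2)}$ gives $e^{i(1\pm v)q\cdot\hat x/2}Xe^{i(1\mp v)q\cdot\hat x/2}$, which has the same trace norm as $X$. The Fourier representation of $\partial_jU$ therefore yields
\[
\|\cR_1X\|_1\le\min\Big\{2\bar F\max_j\|s_jX\|_1,\ \tfrac14\bar K\max_{i,j}\|s_is_jX\|_1\Big\}.
\]
The same bound holds for $\cR_1^\delta$, because $e^{-\delta|s|^2}$ is an average of unitary conjugations.

For $i\ne j$ we have $s_is_j=\frac12[(\ue_+\cdot s)^2-(\ue_-\cdot s)^2]$ with $\ue_\pm=(\ue_i\pm\ue_j)/\sqrt2$. Lemma~\ref{l2} thus gives
\[
\frac1\hbar\|\cR_1^\delta\,\Phi(t_0+u,t_0)X\|_1\le\psi(u)\|X\|_1,\qquad
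\psi(u)=\frac1\hbar\min\left\{\frac{4\bar F}{\sqrt{\Lambda u}},\frac{\bar K}{\Lambda u}\right\}\quad(u\le\tau).
\]
For $u>\tau$, we apply the lemma to the last interval of length $\tau$ and take $\psi(u)=\bar K/\hbar\Lambda\tau$. For positive $A_1,A_2$,
\[
\int_0^\tau\min\left\{\frac{A_1}{\sqrt u},\frac{A_2}u\right\}du\le\int_0^\tau\frac{2\,du}{\sqrt u/A_1+u/A_2}=4A_2\ln\left(1+\frac{A_1\sqrt\tau}{A_2}\right),
\]
and hence $\int_0^t\psi\,du\le\eta$. The term of order $j$ in the Dyson series of $f^\delta(t)$ is
\[
\left(\frac i\hbar\right)^j\int_{0<t_1<\dots<t_j<t}\Phi(t,t_j)\,\cR_1^\delta\Phi(t_j,t_{j-1})\cdots\cR_1^\delta\Phi(t_1,0)f_0\;dt_1\cdots dt_j ,
\]
and has trace norm at most $\eta^j$. Summing over $j\ge1$ gives $\|f(t)-f^\delta(t)\|_1\le\eta/(1-\eta)$, uniformly in $\delta$. The trace norm is lower semicontinuous under weak Hilbert-Schmidt limits, so the bound holds for $\rho^{(1)}$. \hfill$\square$
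\end{widetext}

\end{document}
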